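\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Optimal photon filters in a microwave cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atoms which cross a cavity and are then detected can be used to select a
photon number. We determine the least coupling area $A=\int|g|\,dt$ needed to
transmit the number $N$ and reject all others with error probability $\eps$.
Any number of atoms, any pulse shapes and detunings, and feedback are allowed,
provided that the excitation number is conserved. For small $\eps$ the answer
is, up to a term of lower order, the perimeter of an ellipse with minor
semi-axis $\sqrt N$. It behaves as $2\pi\sqrt N+\sqrt{2\ln(1/\eps)}$ for
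$\ln N\ll\ln(1/\eps)\ll N$, and as $2\sqrt{\ln(1/\eps)}$ for
$\ln(1/\eps)\gg N$. A single atom with a modulated detuning reaches this
optimum. We also give a filter in closed form, and a photon counter without
post-selection whose area is optimal to leading order.
\end{abstract}

\section{Introduction}
In the Jaynes-Cummings model \cite{jc}, the Rabi frequency grows as the square
root of the photon number. Detecting an atom after the interaction therefore
reshapes the photon distribution. Larson and Stenholm \cite{ls} studied this
filtering for the Rosen-Zener and the trigonometric couplings, and showed that
a sequence of identical atoms produces a strongly sub-Poissonian field. The
narrowing is, however, slow. On resonance, $m$ atoms of pulse area $A_1$ give
the filter $\cos^{2m}(A_1\sqrt n)$. For fixed $A_1$, suppressing the
neighbours of a large number $N$ by a factor $\eps$ takes a total area of about
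$4N\ln(1/\eps)/A_1$, and the other maxima of the cosine are never removed.

Faster schemes have been found since. Zhang and Jing \cite{zj1} halve the
resonant interaction time from one measurement to the next, which makes the
total area close to $2\pi\sqrt N$. They report a fidelity above $98\%$ at
$N\approx2000$ after eight measurements. Their adaptive version \cite{zj2}
keeps all outcomes and reaches an average fidelity of about $87\%$. Both
schemes rest on a linearization of $\sqrt n$. Another approach is to interrupt
the interaction by phase shifts. Narrowband composite pulses have been used to
select phonon numbers \cite{mallweger}. The systematic form of this method,
quantum signal processing \cite{lyc,gslw}, has been applied to parity
measurements and bosonic gates \cite{zeytinoglu,fong}, and to Fock-selective
Jaynes-Cummings transitions \cite{majumdar}. We know of no earlier work which
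determines how short a filter of given quality can be.

Here we answer this question by matching upper and lower bounds. The area
$2\pi\sqrt N$ is a sharp threshold. An excess $D$ over it, with
$\sqrt{\ln N}\ll D\ll\sqrt N$, gives the optimal error
$\exp[-(1+o(1))D^2/2]$. A fixed relative increase of the area used in
\cite{zj1} thus makes the error exponentially small in $N$, with one atom
and one measurement. The gain comes from using the exact positions $\sqrt n$
of the unwanted levels. By comparison, the Dolph-Chebyshev window
\cite{dolph}, which rejects the whole continuum beyond the nearest neighbours,
has side lobes $1/\cosh(A/2\sqrt N)$ and needs $A\approx\sqrt N\ln(4/\eps)$.

An additive cost of order $\sqrt{\ln(1/\eps)}$, obtained by placing exact
zeros on a discrete spectrum, is known in quantum search and counting
\cite{bcwz,dewolf}. Those results hold up to constant factors. To find the
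constants in our problem, we use the idea of a constrained equilibrium
measure, which comes from the theory of discrete extremal polynomials
\cite{rakhmanov,dragnev}.

Section \ref{field} defines the problem and derives the threshold, and section
\ref{single} shows what a single atom can do. Section \ref{gauss} treats an
explicit example and the photon counter. The main result is stated in section
\ref{model} and proved in sections \ref{upper} and \ref{lower}. Section
\ref{con} discusses its scope. Two technical calculations are given in the
Appendix.

\section{Time-dependent Jaynes-Cummings filters}
\subsection{Filtering the cavity field}\label{field}
We neglect losses and set $\hbar=1$. In the frame rotating with the mode, the
Hamiltonian is
$\frac12\Delta\omega(t)\sigma_3+g(t)(b^\dagger\sigma^-+b\sigma^+)$. In the
block spanned by $|n-1,+\rangle$ and $|n,-\rangle$ it becomes
\begin{equation}\label{block}
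H_\lambda=\frac{\Delta\omega(t)}{2}\sigma_3+\lambda g(t)\sigma_1,
\qquad \lambda=\sqrt n .
\end{equation}

A \emph{protocol} is a finite sequence of stages, each ending with a
measurement of $\sigma_3$. The first atom enters in a definite level. In each
stage, $g$ and $\Delta\omega$ are arbitrary real integrable functions, which
may depend on the earlier outcomes. The next stage starts in the level just
found, with the same atom or a fresh one, so the label $n$ is conserved. This
label is the initial photon number if the first atom is in its lower level, and
one more if it is in its upper level. The schemes in \cite{zj1,zj2}, and the
repeated filter in \cite{ls}, are of this form.

The \emph{area} $A$ is the largest value of $\int|g|\,dt$ over all measurement
records. Some records are accepted, and the filter function $T(n)$ is the
probability of acceptance in block $n$. For $N\ge1$ and $0<\eps\le\frac12$ we
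require
\begin{equation}\label{spec}
T(N)\ge1-\eps,\qquad T(n)\le\eps\quad(n\ne N,\ n\le n_c).
\end{equation}
We let $A_{\min}(N,\eps)$ be the infimum of those $A$ for which (\ref{spec})
can be met, with area at most $A$, for every cut-off $n_c$. The pulses may
depend on the cut-off, but the bound on the area may not. From now on we write
$a=\sqrt N$ and $\sinc z=\sin z/z$.

The amplitudes of the accepted records form a vector $\psi(\lambda)$, which is
an entire function of $\lambda$. The anti-Hermitian part of (\ref{block}) has
the norm $|g\im\lambda|$, and a measurement only divides the squared norm
between two branches. Induction from the last stage gives
$\|\psi(\lambda)\|\le e^{A|\im\lambda|}$. Since
$H_{-\lambda}=\sigma_3H_\lambda\sigma_3$, we also have
$\|\psi(\pm\sqrt n)\|^2=T(n)$. The entire function
$f(\lambda)=\langle\psi(a)|\psi(\lambda)\rangle/\|\psi(a)\|$ thus satisfies
\begin{equation}\label{nec}
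|f(\lambda)|\le e^{A|\im\lambda|},\qquad f(a)=\sqrt{T(N)},\qquad
|f(\pm\sqrt n)|^2\le T(n).
\end{equation}

This already gives a threshold. \emph{Consider protocols with $N\to\infty$ for
which $T(N)$ stays bounded away from zero and $T(N-j)\to0$ for each fixed
$j\ge1$. Then}
\begin{equation}\label{threshold}
\liminf_{N\to\infty}\frac{A}{2\pi\sqrt N}\ge1 .
\end{equation}
\emph{This remains true if the atom may be reset to either level $o(N)$
times.}

To prove it, we write the initial label as $N+z$. Each stage then has
$\lambda=\sqrt{N+k+z}$, where $k=o(N)$ is fixed by the record. For $z$ in a
compact set, $|\im\lambda|=(1+o(1))|\im z|/2\sqrt N$. Suppose that
$A/2\sqrt N\to\tau<\pi$ along a subsequence. We construct $f$ as above, now as
a function of $z$. By Montel's theorem, a further subsequence converges to an
entire function bounded by $e^{\tau|\im z|}$. The limit vanishes at
$z=-1,-2,\dots$ but not at $z=0$. This contradicts Carlson's theorem
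\cite{boas}, by which an entire function of exponential type less than $\pi$
with these zeros vanishes identically.

\subsection{The single-atom filter}\label{single}
The condition (\ref{nec}) has the following converse. \emph{Let $f$ be odd and
entire, of exponential type at most $A$, with $-1\le f\le1$ on the real axis.
For any $n_c$ and $\delta>0$, there is a single stage of area $A$ in which the
probability $T(n)$ that the atom changes its level satisfies}
\begin{equation}\label{real}
\big|T(n)-f(\sqrt n)^2\big|\le\delta,\qquad n\le n_c .
\end{equation}

We use Theorem 3 of \cite{gslw}; see also \cite{lyc}. Let $U$ be an even
complex polynomial of degree at most $2d$, and $V$ an odd one of degree at most
$2d-1$, with $|U(x)|^2+(1-x^2)|V(x)|^2=1$ on $[-1,1]$. The theorem gives phases
$\phi_j$ such that
\begin{equation}\label{qsp}
e^{i\phi_0\sigma_3}\prod_{j=1}^{2d}e^{i\theta\sigma_1}e^{i\phi_j\sigma_3}
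\end{equation}
has the first row $\big(U(\cos\theta),\,iV(\cos\theta)\sin\theta\big)$.

We first replace $f$ by its Levitan polynomial
\begin{equation}
f_d(\lambda)=\sum_{j=-\infty}^{\infty}f(\lambda_j)\sinc^2(h\lambda_j/2),
\qquad \lambda_j=\lambda+\frac{2\pi j}{h},\qquad h=\frac Ad .
\end{equation}
The weights add up to one. Hence $|f_d|\le1$, and $f_d\to f$ uniformly on
bounded intervals as $d\to\infty$. By the Paley-Wiener theorem, the Fourier
transform of $f(\lambda)\sinc^2(h\lambda/2)$ vanishes at frequencies of modulus
$A+h$ or more. Thus $f_d$ is a real combination of $\sin2k\theta$,
$1\le k\le d$, where $\theta=h\lambda/2$. We can write it as
$\sin\theta\cos\theta\,q(v)$, with $v=\cos^2\theta$ and $q$ a real polynomial
of degree at most $d-1$.

The polynomial $1-f_d^2=1-v(1-v)q(v)^2$ is non-negative for $0\le v\le1$, and
at least one for all other real $v$. It therefore equals $|q_1(v)|^2$ for a
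complex polynomial $q_1$ of degree at most $d$. Choosing $U(x)=q_1(x^2)$ and
$V(x)=xq(x^2)$, we obtain the transition probability $f_d^2$ from
(\ref{qsp}), for either sign of $\theta$ and either initial level. This way of
completing $V$ also follows \cite{gslw}.

The product (\ref{qsp}) describes $2d$ resonant segments of area $A/2d$,
separated by phase shifts. We may take any coupling $g(t)\ge0$ of area $A$, for
example the half-wave of a microwave mode, and apply short Stark pulses when
the accumulated area passes the multiples of $A/2d$. Alternatively, we may keep
a constant non-zero detuning, as in \cite{ls}, and separate short coupling
pulses by waiting times. In both cases the propagator tends to the required
product, uniformly for $n\le n_c$, when the pulses are shortened. This proves
(\ref{real}). An ideal filter of this kind leaves the field in $|N\rangle$ if
the atom enters in its upper level, and in $|N-1\rangle$ if it enters in its
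lower level.

\subsection{The Gaussian model}\label{gauss}
Before optimizing, we give an example where all constants are explicit. For
real $s$ and $|\xi|\le\pi$, a Gaussian integration gives
\begin{equation}\label{chirp}
e^{i\xi\lambda^2-\pi(\lambda-s)^2}=\int W(t)e^{it\lambda}dt,\qquad
|W(t)|\le\frac1{2\pi}e^{-(t-2\xi s)^2/8\pi}.
\end{equation}
The odd function
\begin{equation}\label{fg}
\sinc\big(\pi(\lambda^2-N)\big)
\left[e^{-\pi(\lambda-a)^2}-e^{-\pi(\lambda+a)^2}\right]
\end{equation}
is bounded by one, equals $1-e^{-4\pi N}$ at $\lambda=a$, and vanishes at every
other $\sqrt n$. Its first factor is the average of $e^{i\xi(\lambda^2-N)}$
over $|\xi|\le\pi$. We remove the Fourier components with $|t|>A=2\pi a+D$,
where $D\ge0$. Averaging (\ref{chirp}) over $\xi$, we find that this changes
the function by at most
\begin{equation}
\frac{1}{2\pi^2a}\int_0^\infty y\,e^{-(D+y)^2/8\pi}dy
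\le\frac{2}{\pi a}e^{-D^2/8\pi}\equiv\eta .
\end{equation}
We divide by $1+\eta$ and use (\ref{real}) with a small $\delta$. \emph{One
atom with the area $2\pi\sqrt N+D$ thus gives, up to any cut-off,}
\begin{equation}\label{explicit}
T(n)\le\frac{4}{\pi^2N}e^{-D^2/4\pi}\quad(n\ne N),\qquad
T(N)\ge1-4\eta-2e^{-4\pi N}.
\end{equation}

For $N=2000$ and $D=14$, the area is $295$ and (\ref{explicit}) gives
$T(n)<3.5\times10^{-11}$. A coherent state of mean $2000$ has a weight above
$1/113$ in the selected block. The infidelity of the filtered state is
therefore below $4\times10^{-9}$. The eight measurements in \cite{zj1} use the
area $280$ and have essentially the same probability of success.

The estimate (\ref{chirp}) also lets us avoid post-selection. We read the
binary digits of $n\le M$ one by one, as in \cite{haroche,zj2}, using
$m=\lceil\log_2M\rceil$ stages, where $M\ge2$. Let $\lambda_0>0$,
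$B=\sqrt M+\lambda_0$ and
\begin{equation}
w_B(\lambda)=\int_0^B\left[e^{-\pi(\lambda-s)^2}-e^{-\pi(\lambda+s)^2}\right]ds .
\end{equation}
This window is odd and bounded by one, and $1-w_B\le2e^{-\pi\lambda_0^2}$ for
$\lambda_0\le\lambda\le\sqrt M$. Before stage $j=0,\dots,m-1$ we know the
residue $n_j$ of $n$ modulo $2^j$, and we take the function
\begin{equation}
w_B(\lambda)\sin\big(\xi_j(\lambda^2-n_j)\big),\qquad \xi_j=\pi/2^{j+1}.
\end{equation}
At $\lambda=\sqrt n$ the sine is $0$ or $\pm1$, according to the next digit. By
(\ref{chirp}), truncation at $|t|=2\xi_jB+D$ changes the function by less than
$\eta'=3Be^{-D^2/8\pi}$. After normalization as above, the digit is misread
with probability at most $4\eta'+4e^{-\pi\lambda_0^2}$. We choose
$\pi\lambda_0^2=\ln(8m/\eps)$ and $D^2=8\pi\ln(24mB/\eps)$. \emph{Every $n$
with $\lambda_0^2\le n\le M$ is then identified with probability at least
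$1-\eps$, using the area}
\begin{equation}\label{counter}
A\le2\pi B+mD=2\pi\sqrt M+O\!\left(\ln M\sqrt{\ln(M/\eps)}\right).
\end{equation}
By (\ref{threshold}), the leading term cannot be reduced when $\eps\to0$.

The label $n$ and the last atomic outcome determine the final Fock state. For a
coherent state of mean $\bar n$, we can take $M\approx\bar n+\bar n^{2/3}$ and
$\eps=\exp(-\bar n^{1/3})$. The area is then $(1+o(1))2\pi\sqrt{\bar n}$. With
all outcomes kept, the average infidelity is at most $\eps$ plus the Poisson
weight outside the window, which is exponentially small in $\bar n^{1/3}$.

\section{The optimal filter}
\subsection{The elliptic model}\label{model}
For $0\le\alpha<\beta$ we set
$\rho(\varphi)=(\alpha^2\cos^2\varphi+\beta^2\sin^2\varphi)^{1/2}$ and
\begin{equation}\label{PI}
\cP=4\int\rho\,d\varphi,\qquad
I=2\left(\int\rho\,d\varphi\right)^2
-2\alpha^2\beta^2\left(\int\frac{d\varphi}{\rho}\right)^2 .
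\end{equation}
All angular integrals run over $[0,\pi/2]$, and the last term is zero when
$\alpha=0$. The quantity $\cP$ is the perimeter of the ellipse with semi-axes
$\alpha$ and $\beta$. The Appendix shows that $I$ increases from zero to
infinity with $\beta$. We define $\cA(\alpha,L)$ as the perimeter of the
ellipse for which $I=L$. The Appendix also gives
\begin{equation}\label{lip}
(\beta-\alpha)^2\le I\le4(\beta-\alpha)^2,\qquad
0\le\frac{\partial\cA}{\partial\alpha}\le20,\qquad
0\le\frac{\partial\cA}{\partial\sqrt L}\le8 .
\end{equation}

Our main result is the following. \emph{Let $L=\frac12\ln(1/\eps)$ and
$Z=N+L+2$. There is an absolute constant $C_0$ such that, for all $N\ge1$ and
$\eps\le(N+1)^{-C_0}$,}
\begin{equation}\label{main}
\left|A_{\min}(N,\eps)-\cA(\sqrt N,L)\right|\le C_0\sqrt{\ln Z}.
\end{equation}
\emph{The upper bound holds for all $\eps\le\frac12$ and is reached with one
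atom. The lower bound holds even if we only demand $T(N)\ge\frac12$.}

In terms of the complete elliptic integrals of modulus $k$, the optimal curve
is
\begin{equation}\label{param}
\cA=\frac{4\sqrt N\,E(k)}{\sqrt{1-k^2}},\qquad
\ln\frac1\eps=\frac{\cA^2}{4}-4NK(k)^2,\qquad 0<k<1 .
\end{equation}
A nearly circular ellipse has $I\simeq\pi^2(\beta-\alpha)^2/4$ and
$\cP\simeq\pi(\alpha+\beta)$. A flat one has $I\simeq2\beta^2$ and
$\cP\simeq4\beta$. Hence
\begin{equation}\label{limits}
A_{\min}=\begin{cases}
2\pi\sqrt N+(1+o(1))\sqrt{2\ln(1/\eps)}, & \ln N\ll\ln(1/\eps)\ll N,\\[1ex]
(2+o(1))\sqrt{\ln(1/\eps)}, & \ln(1/\eps)\gg N .
\end{cases}
\end{equation}

Both halves of the proof use a function $u(z)$, $z=x+iy$, which plays the role
of the logarithmic envelope of the best filter. In the upper half-plane, let
$R(z)=[(z^2-\alpha^2)(z^2-\beta^2)]^{1/2}$, with $R\sim z^2$ at infinity, and
\begin{equation}\label{F}
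F(z)=-4iR(z)\int\frac{\rho\,d\varphi}{z^2-\rho^2}
=-2\pi iz+4iR(z)\gamma(z),\qquad
\gamma(z)=\int\frac{d\varphi}{z+\rho}.
\end{equation}
The two forms agree because $\int d\varphi/(z^2-\rho^2)=\pi/2R$. We define
$u(z)=\re\int_0^zF$ and $u(\bar z)=u(z)$. Then $u$ is even in $x$ and in $y$,
and $F=u_x-iu_y$ is continuous up to the real axis. We write
$\sigma(x)=u_y(x+i0)/\pi$. On the three intervals below, $R$ equals $-|R|$,
$i|R|$ and $|R|$ respectively, so that
\begin{equation}\label{regions}
\begin{array}{lll}
0\le x\le\alpha: & u=0, & \sigma=2x+\frac4\pi|R|\gamma,\\[1ex]
\alpha\le x\le\beta: & u_x=-4|R|\gamma,\quad & \sigma=2x,\\[1ex]
x\ge\beta: & u=-I, & \sigma=2x-\frac4\pi|R|\gamma .
\end{array}
\end{equation}
The value $-I$ is calculated in the Appendix. The function $\sigma$ will be the
density of zeros of the filter, while $2x$ is the density of the points
$\sqrt n$. Below $\beta$ there are enough zeros to remove every level exactly.
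Above $\beta$ the envelope itself is small.

We have $0\le\sigma\le4\beta$ everywhere. For $x\le\alpha$ this follows from
$|R|\le\alpha\beta$ and $\gamma\le\pi/2\alpha$. For $x\ge\beta$ it follows from
the first form in (\ref{F}). Further, $F=-i\cP+O(z^{-2})$, so $u-\cP y$ and
$u_y$ are bounded harmonic functions for $y>0$. The maximum principle gives
\begin{equation}\label{ubounds}
\cP|y|-I\le u(z)\le\cP|y|,\qquad 0\le u(z)-u(x)\le4\pi\beta|y| .
\end{equation}

We next replace the density by discrete zeros. Let
$\nu_0(t)=\int_0^t\sigma\,dx$ and assume $\beta\le Z$. Take any points
$1/4Z\le x_1\le x_2\le\dots$ whose counting function $\nu(t)$ satisfies
$|\nu-\nu_0|\le2$, and form
\begin{equation}\label{G}
G(z)=\prod_{j}\left(1-\frac{z^2}{x_j^2}\right).
\end{equation}
In the Appendix we show that
\begin{equation}\label{Gb}
(Z+|z|)^{-C}e^{u(z)}\le|G(z)|\le(Z+|z|)^{C}e^{u(z)}.
\end{equation}
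The upper bound holds everywhere, and the lower one at distances of at least
$c/Z$ from the zeros. Both bounds hold for $|G'(z)|$ at a simple zero which is
at least $c/Z$ from the others. Here $c>0$ is arbitrary and $C$ depends only on
$c$.

Below, $c$ and $C$ denote positive absolute constants which may change from
line to line. We set $r=\kappa\sqrt{\ln Z}\ge1$, where $\kappa$ is a large
absolute constant, chosen last; $c$ and $C$ do not depend on it. We may assume
that $Z$ is large. For bounded $Z$, both $\cA$ and $A_{\min}$ are bounded, the
latter by its monotonicity in $\eps$, and (\ref{main}) follows by increasing
$C_0$. For large $Z$, the ellipses used below have $\beta\le Z$ by (\ref{lip}).

\subsection{Construction of the filter}\label{upper}
We take $\alpha=a+6r$ and choose $\beta$ so that $I=L$. As the points $x_j$ we
use all $\sqrt n$ with $1\le n\le\beta^2$, together with the points where
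$\nu_0(t)-\min(t,\beta)^2$ first reaches $1,2,\dots$. This function is
non-decreasing by (\ref{regions}), and thus $|\nu-\nu_0|\le2$.

Near the target we want the filter to follow the odd function
\begin{equation}\label{f0}
f_0(z)=\sinc\big(\pi(z^2-N)\big)\,w(z),\qquad
w(z)=e^{N-z^2}\frac{\sinh2sz}{\sinh2sa},
\end{equation}
where $s$ is the positive solution of $s=a\tanh2sa$. Then $w(a)=1$, $w'(a)=0$
and $(\ln w)''\le-2$ for $x>0$. Since $\tanh N>\frac12$, we have $a/2<s<a$ and
$2a(a-s)\le4Ne^{-2N}<1$. It follows that
\begin{equation}\label{f0b}
|f_0(x)|\le e^{-(|x|-a)^2},\qquad
|f_0(z)|\le Ce^{2\pi|xy|+y^2-(|x|-a)^2}.
\end{equation}

We compare this with $u$ for $0\le x\le\alpha-4r$ and $0\le y\le r$. There the
numbers $\alpha\pm z$, $\beta\pm z$ and $z+\rho$ have arguments of modulus at
most $\frac14$. The argument of $-R/(z+\rho)$ is therefore at most $\frac34$ in
modulus. Since $|z|\le\alpha$, we have
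$|\beta-z|/|\beta+z|\ge|\alpha-z|/|\alpha+z|$, and so
\[
\frac{|R|}{|z+\rho|}\ge\frac{|R|}{|z+\beta|}\ge|\alpha-z|\ge4r .
\]
Now (\ref{F}) gives $u_y=2\pi x-4\re(R\gamma)\ge2\pi x+2r$. Integrating from
the real axis, where $u=0$, we obtain
\begin{equation}\label{ulow}
u(z)\ge2\pi|xy|+2r|y|,\qquad |x|\le\alpha-4r,\quad|y|\le r .
\end{equation}

The interval $[a+r,a+r+1]$ contains $O(Z)$ zeros of $G$, so it has a zero-free
gap of length $c/Z$. We choose $X$ in the middle half of this gap, and let
$\Gamma$ be the boundary of the rectangle $|x|\le X$, $|y|\le r$. By
(\ref{f0b}) and (\ref{ulow}), $|f_0|\le Ce^{u-r^2}$ on $\Gamma$. We define
\begin{equation}
G_1(z)=(z^2-N)\,G(z)\sinc^p(z/pZ),
\end{equation}
where the fixed integer $p$ is large enough to cancel the polynomial growth
allowed by (\ref{Gb}). Then $|G_1|\ge Z^{-C}e^u$ on $\Gamma$, and
$|G_1|\le Z^Ce^u$ for $|y|\le1$. The function $G_1$ has at least a double zero
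at $a$, and $u(x)=0$ for $|x-a|\le1$. Cauchy's estimate for $G_1''$ on discs of
radius $1/Z$, together with (\ref{ubounds}), therefore gives
\begin{equation}\label{G1}
|G_1(x)|\le Z^Ce^{u(x)}\min\{1,(x-a)^2\},\qquad x\ge0 .
\end{equation}

Our filter $f$ is $G_1$ times the sum of the principal parts of $f_0/G_1$ at
its poles inside $\Gamma$. It is entire, odd and real on the real axis. By
(\ref{ubounds}) and (\ref{Gb}), its exponential type is at most $\cP+1$.
Cauchy's formula gives
\begin{equation}\label{herm}
f(z)=\chi(z)f_0(z)-\frac{G_1(z)}{2\pi i}\oint_\Gamma
\frac{f_0(\zeta)\,d\zeta}{G_1(\zeta)(\zeta-z)},
\end{equation}
where $\chi$ is one inside $\Gamma$ and zero outside. Moving $X$ within the gap
does not change $f$. For any given real $x$, we may thus assume that $x$ is at
least $c/Z$ from $\Gamma$. The integral is then at most $Z^Ce^{-r^2}$. For
large $\kappa$, we obtain from (\ref{G1})
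\begin{equation}\label{err}
|f(x)-\chi(x)f_0(x)|\le\tfrac12e^{u(x)}\min\{1,(x-a)^2\},\qquad x\ge0 .
\end{equation}

Since $u(x)\le0$ and $e^{-v}+\frac12\min(1,v)\le1$ for $v\ge0$, equations
(\ref{f0b}) and (\ref{err}) show that $|f|\le1$ on the real axis. From
(\ref{herm}) we have $f(a)=1$, and $f(\sqrt n)=0$ for all other $n\le\beta^2$.
For $x\ge\beta$, (\ref{err}) gives $f(x)^2\le e^{-2L}/4=\eps/4$. By
(\ref{real}) with $\delta=\eps/2$, one atom meets the requirements
(\ref{spec}). Using (\ref{lip}), we conclude that
\begin{equation}
A_{\min}\le\cA(a+6r,L)+1\le\cA(a,L)+120r+1 .
\end{equation}

\subsection{The lower bound}\label{lower}
Suppose that, for every cut-off, some protocol of area at most $A$ has
$T(N)\ge\frac12$ and rejects the other levels as in (\ref{spec}). We apply
Montel's theorem to the functions in (\ref{nec}) and obtain an entire function
with
\begin{equation}\label{flim}
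|f(z)|\le e^{A|y|},\qquad f(a)\ge2^{-1/2},\qquad
|f(\pm\sqrt n)|\le e^{-L}\quad(n\ge1,\ n\ne N).
\end{equation}

If $C_0$ is large enough, the assumption on $\eps$ implies $L\ge65r^2$. This
time we take $\alpha^2=\lfloor(a-r)^2\rfloor$ if $a>r$, and $\alpha=0$
otherwise. We choose $\beta$ so that $I=L-r^2$. Then $0<a-\alpha\le2r$, and
(\ref{lip}) gives $\beta-\alpha\ge4r\ge2(a-\alpha)$. For $\alpha\le x\le a$ we
have $\gamma\ge\pi/[2(x+\beta)]$ and
\[
\frac{(x+\alpha)(\beta-x)}{x+\beta}\ge\frac{\min(x,\beta-x)}3
\ge\frac{x-\alpha}{3}.
\]
Inserting these in (\ref{regions}), we find
$u(a)\le-\pi(a-\alpha)^2/\sqrt3$. In particular,
\begin{equation}\label{ua}
u(a)\le-r^2\qquad\text{if }\alpha>0 .
\end{equation}

In $(0,\alpha]$ we place the $x_j$ where $\nu_0$ is an integer. Beyond $\alpha$
we use those points $\sqrt n$ for which
$\lfloor\nu_0(\sqrt n)\rfloor>\lfloor\nu_0(\sqrt{n-1})\rfloor$. By
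(\ref{regions}), the increment of $\nu_0$ between these consecutive square
roots is at most one, and exactly one if $n\le\beta^2$. Hence
$|\nu-\nu_0|\le2$, and $a$ is one of the $x_j$.

The zeros of $G$ are at least $c/Z$ apart. In $[-\alpha,\alpha]$ this follows
from $\sigma\le4\beta$, and for $\alpha\le\sqrt n<8\beta$ it follows from the
spacing of the square roots. At a chosen point $\sqrt n\ge8\beta$, the
fractional part of $\nu_0$ is less than $4\beta/\sqrt n\le\frac12$. The next
chosen point is then at least $1/8\beta$ further on.

Assume now that $A\le\cP-1$. We introduce
$\mu(z)=(z+a)\sinc^p((z-a)/p)$, with $p$ a sufficiently large fixed integer.
By (\ref{ubounds}) and (\ref{Gb}), $f\mu/G=O(|z|^{-2})$ on large circles which
stay $c/Z$ away from the zeros. The residue theorem gives
\begin{equation}\label{sum}
\sum_{G(\zeta)=0}\frac{f(\zeta)\mu(\zeta)}{G'(\zeta)}=0 .
\end{equation}
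The term $\zeta=-a$ vanishes, and $\mu(a)\ge2$. At zeros with
$|\zeta|\le\alpha$ we have $|f|e^{-u}\le1$; such zeros exist only if
$\alpha>0$, in which case (\ref{ua}) applies. All remaining zeros
$\zeta\ne\pm a$ are square roots of integers. There (\ref{flim}) gives
$|f|e^{-u}\le e^{I-L}=e^{-r^2}$, and we use $u(a)\le0$.

We solve (\ref{sum}) for the term $\zeta=a$ and estimate $G'$ by (\ref{Gb}).
There are $O(Z)$ zeros per unit length, so
\begin{equation}
|f(a)|\le Z^Ce^{-r^2}\sum_{G(\zeta)=0}(Z+|\zeta|)^C|\mu(\zeta)|
\le Z^{C'}e^{-r^2},
\end{equation}
with an absolute constant $C'$. For large $\kappa$ this contradicts
(\ref{flim}). Consequently, by (\ref{lip}),
\begin{equation}
A>\cA(\alpha,L-r^2)-1\ge\cA(a,L)-48r-1 ,
\end{equation}
which completes the proof of (\ref{main}).

\section{Conclusion}\label{con}
We have found the least coupling area with which a photon number can be
selected with small error. It is given by the curve (\ref{param}), to within
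the correction in (\ref{main}). To this accuracy, additional atoms,
intermediate measurements and feedback offer no advantage over one atom. Once
the detuning is used as a control, the mode shapes compared in \cite{ls} are
equally good, since section \ref{single} uses only their area.

If the coupling is limited by $g_0$, the threshold (\ref{threshold})
corresponds to the time $2\pi\sqrt N/g_0$, which is the revival time of the
model \cite{eberly}. The halving sequence of \cite{zj1} thus has the best
possible leading term. With $g_0=10^8\,\mathrm{s}^{-1}$, the value used there,
the example in section \ref{gauss} takes about $3\,\mu$s, not counting the
phase shifts. This should be compared with the lifetime $\tau_{loss}/N$ of the
Fock state. Neglecting cavity losses therefore requires
$g_0\tau_{loss}\gg2\pi N^{3/2}$.

The results have some limitations. Our filters need many phase shifts, whereas
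those of \cite{zj1,zj2} need none. Their number grows with the cut-off and the
accuracy, and we have neither minimized it nor studied control errors. We have
not evaluated $C_0$, so numerical estimates should be based on
(\ref{explicit}), whose exponent near the threshold is smaller than the optimal
one by a factor $2\pi$. Finally, the lower bounds concern filters. They do not
cover classical driving of the atom or the field, nor the preparation of a Fock
state by adding photons one at a time.

\section*{Appendix}
\emph{The elliptic integrals.} Let $S=\int\rho\,d\varphi$ and
$J=\int d\varphi/\rho$. Let $J_s$ and $J_c$ be the integrals of
$\sin^2\varphi/\rho$ and $\cos^2\varphi/\rho$. With $k^2=1-\alpha^2/\beta^2$ we
have $S=\beta E(k)$ and $\beta J=K(k)$, which gives (\ref{param}). The standard
derivatives of $E$ and $K$ read $\partial_\beta S=\beta J_s$ and
$\partial_\beta(\beta J)=J_s$. Using $S-\alpha^2J=(\beta^2-\alpha^2)J_s$, and
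the symmetry of (\ref{PI}) in $\alpha$ and $\beta$, we find
\begin{equation}
\partial_\beta I=4\beta(\beta^2-\alpha^2)J_s^2,\qquad
\partial_\alpha I=-4\alpha(\beta^2-\alpha^2)J_c^2 .
\end{equation}
From $\beta\sin\varphi\le\rho\le\beta$ we get $\pi/4\le\beta J_s\le1$. From
$\rho^2\ge\alpha\beta\sin2\varphi$ we get $J_c\le\pi/(2\sqrt{\alpha\beta})$.
Hence
\begin{equation}
2(\beta-\alpha)\le\partial_\beta I\le8(\beta-\alpha),\qquad
0\le-\partial_\alpha I\le4\,\partial_\beta I .
\end{equation}
Since $I=0$ at $\beta=\alpha$, the first relation in (\ref{lip}) follows, and
with it $\partial_\beta I\ge\sqrt I$. Both partial derivatives of $\cP$ lie
between $0$ and $4$, so implicit differentiation gives the other two relations.

By (\ref{regions}), the total decrease of $u$ along the positive axis is
$4\int_\alpha^\beta|R|\gamma\,dx$. We substitute $x=\rho(\varphi')\equiv\rho'$,
for which $x\,dx=|R|\,d\varphi'$, and symmetrize in the two angles:
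\begin{equation}
4\iint\frac{|R(\rho')|^2\,d\varphi\,d\varphi'}{\rho'(\rho+\rho')}
=2\iint\left[\alpha^2+\beta^2-\rho^2-\rho'^2+\rho\rho'
-\frac{\alpha^2\beta^2}{\rho\rho'}\right]d\varphi\,d\varphi' .
\end{equation}
The mean of $\rho^2$ is $(\alpha^2+\beta^2)/2$, so the first four terms cancel.
The remainder is $I$. The case $\alpha=0$ follows by continuity.

\medskip
\emph{The product.} We first note that
\begin{equation}
u(z)=\int_0^\infty\ell(t)\,d\nu_0(t),\qquad
\ell(t)=\ln\left|1-\frac{z^2}{t^2}\right| .
\end{equation}
Indeed, both sides have the Laplacian $2\pi\sigma(x)\delta(y)$. The right side
minus the left is harmonic and bounded above by a multiple of $1+|z|$, so it is
affine. It is also even and vanishes at the origin, so it is zero. Thus
\begin{equation}
\ln|G(z)|-u(z)=\int_0^\infty\ell\,d(\nu-\nu_0).
\end{equation}

Let $|y|\ge1/Z$. Then
$2\ln(|y|/|z|)\le\ell(t)\le\ln(1+|z|^2/t^2)$. On $[0,1/5Z]$ we have $\nu=0$ and
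$\sigma\le4Z$, so this interval contributes $O(\ln(Z+|z|))$. On the rest of the
axis, $|\ell|=O(\ln(Z+|z|))$. Moreover $e^{2\ell}$ is a quadratic polynomial in
$t^{-2}$, so $\ell$ has at most one turning point, and its total variation is
of the same order. An integration by parts, with $|\nu-\nu_0|\le2$, proves
(\ref{Gb}) for $|y|\ge1/Z$.

For $|y|<1/Z$ we compare with the point $z_0=x+i/Z$. By (\ref{ubounds}),
$u(z_0)-u(z)=O(1)$. Since all zeros $\zeta$ of $G$ are real,
\begin{equation}\label{ratio}
1\le\left|\frac{G(z_0)}{G(z)}\right|^2
\le\prod_\zeta\left(1+\frac1{Z^2|z-\zeta|^2}\right).
\end{equation}
The left inequality gives the upper bound in (\ref{Gb}). Each interval of
length $1/Z$ contains a bounded number of zeros. The product is therefore
bounded when all $|z-\zeta|\ge c/Z$, which gives the lower bound. At a simple
zero $z$, (\ref{ratio}) holds with $G(z)$ replaced by $G'(z)/Z$ and the factor
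$\zeta=z$ omitted. This gives the bounds on $G'$.

\end{document}
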